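\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{theorem}

\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Sp}{\mathcal{M}}
\newcommand{\HN}{\mathrm{HN}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Slope stratifications in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
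\maketitle

\begin{abstract}
We show that the slope polygons of an arithmetic family of $\varphi$-modules over an affinoid space $X$ are computed by Zariski closed subsets of $X\times\Gm$. Consequently every Berkovich point has a neighborhood with a finite Zariski stratification, on each stratum of which the slope polygon is the Newton polygon of a polynomial. Near a rigid point only finitely many polygons occur, they are Zariski semicontinuous, and every stratum carries a slope filtration over the Robba ring itself. We assume that Frobenius has finite order on the coefficient field. Examples show that this assumption cannot be dropped, and that the stratification need not exist globally.
\end{abstract}

\tableofcontents

\section*{Introduction}
The valuations of the eigenvalues of a matrix of analytic functions can be read from the Newton polygon of its characteristic polynomial. Kedlaya's slope filtration theorem \cite{Ke08} attaches similar numbers, the slopes, to a $\varphi$-module over the Robba ring. It does not provide a characteristic polynomial, and in a family the slopes can both move continuously and jump. This paper describes how they vary in arithmetic families, that is, when $\varphi$ acts trivially on the base.

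The basic result on this question is due to Liu \cite[Theorems 2.3.10 and 2.3.15]{Li13}. He proves that near a rigid point $x$ the Harder--Narasimhan (HN) polygons lie above the polygon at $x$, that equality holds on a Zariski closed subset, and that on this subset the family acquires a slope filtration over an extended Robba ring. This describes one stratum, the most special one. It leaves open how many other polygons occur and what their loci look like. Moreover, neighborhoods of the rigid points need not form an admissible covering.

To state our results, let $K$ be a complete nonarchimedean field of mixed characteristic, with valuation $v$, not necessarily discrete. Let $\varphi$ be a $K$-linear relative Frobenius lift on the Robba ring $\R_K$. Let $X=\Sp(A)$ be the Berkovich spectrum of a reduced $K$-affinoid algebra, and let $M$ be a family of $\varphi$-modules of rank $n$ over $\R_A$. We write $\HN_x$ for the HN-polygon of a geometric fiber over $x\in X$, and $c$ for the coordinate of $\Gm$. Our first theorem is global on $X$.

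\begin{theorem}\label{intro:spectral}(Theorem \ref{thm:spectral})
There are Zariski closed subsets $Z_0,\dots,Z_n$ of $X\times\Gm$, on which $v(c)$ is bounded below, such that for every $x\in X$ the polygon $\HN_x$ is the lower convex hull of the points $(d,v(c(z)))$ with $z\in Z_d$ lying over $x$.
\end{theorem}

We call the $Z_d$ the \emph{spectral varieties} of $M$. They yield a piecewise analytic substitute for the characteristic polynomial.

\begin{theorem}\label{intro:newton}(Theorem \ref{thm:newton})
Every point of $X$ has an affinoid neighborhood which is a finite disjoint union of reduced Zariski locally closed subspaces $\Sigma$ with the following properties.
\begin{enumerate}
\item[(1)] There are $a_1,\dots,a_n\in\OO(\Sigma)$ such that $\HN_y$ is the Newton polygon of $1+a_1(y)t+\cdots+a_n(y)t^n$ for all $y\in\Sigma$.
\item[(2)] Over the open subset of $\Sigma$ where the polygon has a vertex at $d$, the rank $d$ steps of the HN filtrations form a $\varphi$-stable subbundle of $M$.
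\end{enumerate}
\end{theorem}

Finitely many of these neighborhoods cover $X$, since it is compact. At a rigid point we obtain Liu's theorem for all strata at once, without extending the Robba ring.

\begin{theorem}\label{intro:rigid}(Theorem \ref{thm:rigid})
Every rigid point of $X$ has a Weierstrass neighborhood $U$ on which only finitely many HN-polygons occur. For each polygon $\mathcal P$, the set of $y\in U$ with $\HN_y\leq\mathcal P$ is Zariski closed. On the reduced subspace where $\HN_y=\mathcal P$, the family $M$ has a unique filtration by $\varphi$-stable subbundles which induces the HN filtration of every fiber.
\end{theorem}

In particular, the semistable locus is Zariski open near every rigid point. If $\varphi$ acts on $K$ by an automorphism of finite order, the theorems apply to a power of $\varphi$, and Theorem \ref{intro:rigid} holds for $\varphi$ itself (Corollary \ref{cor:semilinear}). This includes the families of $(\varphi,\Gamma)$-modules attached to finite extensions of $\Qp$. Liu also allows automorphisms of infinite order. One would like to remove our restriction, and to have a single stratification of all of $X$. Neither is possible.

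\begin{theorem}(Examples \ref{ex:global} and \ref{ex:infinite})
Let $\varphi(T)=T^p$, and let the base be a closed bidisc over $\Qp$.
\begin{enumerate}
\item[(1)] For $K=\Qp$ with $p$ odd, there is a family of rank $2$ whose HN-polygon is not continuous on any nonempty Zariski open subset.
\item[(2)] For $K=W(\overline{\mathbb F}_p)[1/p]$ with its Frobenius, there is a family of rank $2$ with infinitely many HN-polygons at the rigid points of every neighborhood of the origin.
\end{enumerate}
\end{theorem}

We also show that every finite spectral variety occurs for the smallest slope (Proposition \ref{prop:realize}).

Among later works, Kedlaya--Liu \cite{KL10} and Hellmann \cite{He13} prove openness results for the locus where an \'etale lattice exists, and \cite[\S7.4]{KL15} treats slopes in geometric families. In the presence of a $\Gamma$-action, Kedlaya--Pottharst--Xiao \cite{KPX14} control rank one subobjects in families through finiteness of cohomology and the space of characters, and Mikami \cite{Mi26} shows that the moduli stack of $(\varphi,\Gamma)$-modules is an Artin stack. These tools are not available for $\varphi$ alone, since then $\mathrm H^1$ and the moduli of rank one objects are infinite-dimensional.

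We follow the strategy of Shatz \cite{Sh77} for vector bundles on curves, so the main task is to construct a Quot space. As in Drinfeld's compactification \cite{BG02}, we describe subbundles and their limits by invertible subsheaves of $\wedge^dM$. Frobenius continues such a subsheaf from one annulus to a larger one. This makes it a fixed point of a compact analytic map, and finite-dimensionality follows by an idea of Douady \cite{Do66}. The resulting space need not be proper over $X$, but it is proper over $X\times\Gm$. The passage to finite pieces of $Z_d$ is modeled on Coleman's treatment of Fredholm series \cite{Co97}.

The paper is arranged as follows. In \S1.1 and \S1.2 we fix notation and attach an eigenvalue to a family of rank one. We construct the Quot space and prove its properness in \S\S1.3--1.5. In \S2.1 we prove Theorem \ref{intro:spectral}, in \S2.2 we construct filtrations, and in \S2.3 we prove Theorems \ref{intro:newton} and \ref{intro:rigid}. The examples are in \S2.4.

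\begin{convention}
We normalize $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. Intervals defining annuli have rational endpoints. Analytic spaces are good and strict, and reduced affinoid algebras carry the spectral norm. The norm of a vector or matrix is the largest norm of an entry. We use the following standard facts.
\begin{enumerate}
\item[(G1)] A separated boundaryless morphism for which preimages of compact sets are compact is proper, and its image is Zariski closed (\cite{Ki67}, \cite[\S\S3.1, 3.3]{Ber90}).
\item[(G2)] A boundaryless morphism of affinoid spaces is finite \cite[Corollary 2.5.13]{Ber90}. A proper morphism with finite fiber over $x$ is finite over a neighborhood of $x$ \cite[\S3.1]{Ber93}.
\item[(G3)] The closure of a Zariski open subset is the union of the irreducible components meeting it. A nowhere dense Zariski closed subset stays nowhere dense in every affinoid domain \cite[\S1.5]{Du18}.
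\end{enumerate}
\end{convention}

\section{Moduli of $\varphi$-submodules}

\subsection{The base rings}

\begin{definition}
A \emph{test space} is a reduced analytic space $Y$ over some complete extension of $K$, with a morphism to $X$. If $Y=\Sp(B)$, we call $B$ a \emph{test algebra}. For an interval $I\subset(0,\infty)$, let $\D^I$ be the annulus $v(T)\in I$. We call $\D^{\{s\}}$ the \emph{circle $s$}. Let $\R_B^I$ be the ring of functions on $\Sp(B)\times\D^I$, and put $\R_B=\bigcup_{r>0}\R_B^{(0,r]}$. For $I$ closed, $s\in I$ and $f=\sum f_iT^i\in\R_B^I$, put
\[
|f|_s=\max_i|f_i|p^{-is},\qquad w_s(f)=-\log_p|f|_s,\qquad |f|_I=\max_{s\in I}|f|_s.
\]
\end{definition}

Let $I$ be closed. If $B$ is a field, $\R_B^I$ is a principal ideal domain. For $f\neq0$ the function $s\mapsto w_s(f)$ is then concave, and its slope drops at an interior point $s$ by the number of zeros of $f$ on the circle $s$. If $\Sp(B)$ is connected, the units of $\R^I_B$ are the series $bT^j(1+h)$, where $b\in B^\times$, $|h|_I<1$, and $h$ has no constant term. We call $bT^j$ the \emph{dominant term}.

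\begin{remark}\label{rem:continuity}
For $f\in\R_B^{\{s\}}$, the largest and the second largest terms of the sequence $(|f_i(y)|p^{-is})_i$ are continuous in $y\in\Sp(B)$, because the sequence tends to $0$ uniformly. They differ exactly when the specialization of $f$ at $y$ has no zero on the circle $s$.
\end{remark}

\begin{lemma}\label{lem:prep}
Let $B$ be a test algebra and $I$ a closed interval.
\begin{enumerate}
\item[(1)] A line bundle on $\Sp(B)\times\D^I$ is free locally on $\Sp(B)$.
\item[(2)] Suppose that $\Sp(B)$ is connected and that $f\in\R_B^I$ has no zero on the two boundary circles. Then $f$ is uniquely the product of a unit and a monic polynomial whose roots lie in $\D^I$ on every fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a generator on the fiber at $y$. Since $\OO_{\Sp(B),y}$ has dense image in $\mathcal H(y)$, we can approximate it by a section, defined over a neighborhood of $y$, which has no zero on that fiber. As $\D^I$ is compact, this section has no zero on nearby fibers.

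For (2), the subspace $f=0$ is affinoid and is closed in the relative open annulus. It is therefore finite over $B$ by (G2). It is flat because $f$ is nonzero on every fiber. Hence it is defined by a unique monic polynomial, the characteristic polynomial of $T$.
\end{proof}

Fix an integer $q>1$. A \emph{$K$-linear relative Frobenius lift} is a substitution $T\mapsto\varphi(T)\in\R_K$ such that the absolute values of the coefficients of $\varphi(T)-T^q$ have supremum less than $1$. We always take $r$ so small that $|\varphi(T)/T^q-1|_s<1$ for all $s\leq r$ \cite[Remark 1.2.2]{Li13}. Then
\[
|\varphi(f)-f(T^q)|_{s/q}\leq|\varphi(T)/T^q-1|_{s/q}\,|f|_s,\qquad |\varphi(f)|_{s/q}=|f|_s.
\]
For closed $I\subset(0,r]$, it follows that every $f\in\R_B^{I/q}$ is uniquely a sum $\sum_{i=0}^{q-1}T^i\varphi(g_i)$ with $g_i\in\R_B^I$, and that $|f|_{s/q}=\max_ip^{-is/q}|g_i|_s$. Indeed, this is clear when $\varphi(T)=T^q$, and the general map $(g_i)\mapsto f$ differs from that one by an operator of norm less than $1$. Put $\psi(f)=g_0$. Then $\psi\varphi=1$ and $|\psi(f)|_s\leq|f|_{s/q}$.

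\subsection{Degrees and eigenvalues}

\begin{definition}
A \emph{family of $\varphi$-modules} over $X$ is a vector bundle $M$ of constant rank on $X\times\D^{(0,r]}$ with an isomorphism $\varphi^*M\cong M|_{(0,r/q]}$. Every family over $\R_A$ in the sense of \cite{Li13} arises in this way for small $r$. We fix $r$ and $M$, of rank $n$. A \emph{geometric point} is a morphism $\bar x:\Sp(E)\to X$ with $E$ algebraically closed and spherically complete.
\end{definition}

By \cite{La62}, the fiber $M_{\bar x}$ defines a finite free $\varphi$-module over $\R_E$. If $\varphi$ multiplies a generator of the determinant of such a module by $\lambda$, its \emph{degree} is the valuation of the dominant coefficient of $\lambda$. This is the sign of \cite{Ke08}, opposite to that of \cite{Li13}; the ordering of polygons is unaffected.

If $N'\subseteq N$ are $\varphi$-modules over $\R_E$ of equal rank, then $\deg N'\geq\deg N$, with equality only if $N'=N$. Moreover, HN filtrations exist \cite[Corollary 1.2.12, Theorem 1.2.15]{Li13}. We use the usual formal consequences. The polygon $\HN_{\bar x}$, viewed as a convex function on $[0,n]$, is the lower convex hull of the points $(\rank N,\deg N)$ for $\varphi$-submodules $N\subseteq M_{\bar x}$. If it has a vertex at $d$, then exactly one $\varphi$-submodule $N$ of rank $d$ has degree $\HN_{\bar x}(d)$. This $N$ is a step of the HN filtration, and $\Hom_\varphi(N,M_{\bar x}/N)=0$.

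We need to write the degree as the valuation of an analytic function. Put $\rho=r/q$. Call a unit of $\R_B^{\{\rho\}}$ \emph{normal} if it has the form $cT^j(1+\mu)$, where $c\in B^\times$, $0\leq j\leq q-2$, $|\mu|_\rho<1$, and $\mu$ involves only the $T^i$ with $i<0$ and $q\nmid i$.

\begin{lemma}\label{lem:normal}
Let $B$ be a test algebra with connected spectrum, and let $\lambda\in(\R_B^{\{\rho\}})^\times$. There is a unit $u$ of $\R_B^{[\rho,r]}$, unique up to $B^\times$, such that $\lambda\varphi(u)/u$ is normal.
\end{lemma}
\begin{proof}
Put $I=[\rho,r]$ and write $u=bT^k(1+h)$ as in \S1.1. Multiplication by $\varphi(u)/u$ adds $(q-1)k$ to the exponent of the dominant term. This determines $k$, so we may assume that $k=0$ and that $\lambda=b'T^j(1+\mu)$ with $0\leq j\leq q-2$ and $|\mu|_\rho<1$. The operator
\[
\Theta:\R_B^{\{\rho\}}\to\R_B^I,\qquad \sum f_iT^i\mapsto\sum_{i>0}f_iT^i-\sum_{i<0}f_{qi}T^i
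\]
has norm at most $1$. The unit $\lambda\varphi(u)/u$ is normal if and only if $h$ is a fixed point of
\[
h\mapsto h+\Theta\bigl((1+\mu)(1+\varphi(h))(1+h)^{-1}\bigr)=\Theta(\mu)+h^+(T^q)-\Theta(h^-)+\Theta(R(h)).
\]
Here $h^+$ and $h^-$ are the parts of $h$ with positive and negative exponents, and $R(h)$ is the sum of $\varphi(h)-h(T^q)$ and of terms of degree at least $2$ in $\mu,h,\varphi(h)$. Both $h^+(T^q)$ and $\Theta(h^-)$ have norm at most $p^{\rho-r}|h|_I$. So for every $\theta<1$ close enough to $1$, the map preserves the ball $|h|_I\leq\theta$ and is $\theta$-Lipschitz there. It therefore has exactly one fixed point with $|h|_I<1$.
\end{proof}

\begin{definition}
Let $L$ be a family of rank one over a test space $Y$. By Lemmas \ref{lem:prep} and \ref{lem:normal}, locally on $Y$ it has a generator on $[\rho,r]$ which $\varphi$ multiplies by a normal unit $cT^j(1+\mu)$. The uniqueness in Lemma \ref{lem:normal} shows that the elements $c$ glue to a function $c(L)\in\OO(Y)^\times$, compatibly with base change. We call it the \emph{eigenvalue} of $L$.
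\end{definition}

The valuation of the dominant coefficient of $\lambda$ is unchanged under $\lambda\mapsto\lambda\varphi(u)/u$. Hence $\deg L_y=v(c(L)(y))$.

\subsection{$\varphi$-lines}
For the rest of \S1, fix $0\leq d\leq n$ and put $V=\wedge^dM$.

\begin{definition}
Let $Y$ be a test space and let $0<s\leq r$. A \emph{$\varphi$-line over $Y$ on $(0,s]$} is an invertible subsheaf $L\subseteq V_Y|_{(0,s]}$ such that $L_y\to V_y$ is injective for all $y\in Y$, the local generators of $L$ satisfy the Pl\"ucker relations, and $\varphi^*L=L$ on $(0,s/q]$. If no interval is mentioned, then $s=r$. We call $L$ \emph{saturated at $y$} if $L_y$ is a subbundle of $V_y$. We call it \emph{generically saturated} if it is saturated outside a nowhere dense Zariski closed subset of $Y$.
\end{definition}

\begin{lemma}\label{lem:extend}
A $\varphi$-line is determined by its restriction to any $(0,s]$. A generically saturated $\varphi$-line on $(0,s]$ extends to $(0,r]$, and the extension is saturated at the same points.
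\end{lemma}
\begin{proof}
The first assertion follows from the faithful flatness of $\varphi$. For the second we may therefore work locally on $Y=\Sp(B)$, and it is enough to extend $L$ to $(0,s']$ with $s'=\min(qs,r)$. Put $I=[s/q,s']$, $R=\R_B^I$ and $R'=\R_B^{I/q}$. Let $V^I$ be the module of sections of $V_Y$ on $I$, and put $V'=V^I\otimes_{R,\varphi}R'\cong V^{I/q}$. We may assume that $L$ has a generator $e\in V'$ on $I/q$.

We claim that $x\in V'$ and $x\wedge e=0$ imply $x\in R'e$, the product being taken in $\wedge^2V'$. Let $\mathfrak a$ be the ideal of values $\xi(e)$ of linear forms $\xi$ on $V'$. From $\xi(e)x=\xi(x)e$ we get $\mathfrak ax\subseteq R'e$. By (G3), some nonzerodivisor $g\in B$ vanishes wherever $L$ is not saturated. A power of $g$ lies in $\mathfrak a$ by the Nullstellensatz. Finally, $V'/R'e$ is flat over $B$, because $e:R'\to V'$ is a fiberwise injective map of flat modules. This proves the claim.

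Write $e=\sum_{i=0}^{q-1}e_i\otimes T^i$ with $e_i\in V^I$. Since $\varphi^*L=L$, each $e_i$ is a section of $L$ on $[s/q,s]$. So $e_i\wedge e_j$ vanishes there, and hence on $I$. The claim gives $e_i\otimes1\in R'e$, so that $(\sum_iRe_i)\otimes_RR'=R'e$. By faithful flatness, $\sum_iRe_i$ is invertible, agrees with $L$ on $[s/q,s]$, and has the other required properties.
\end{proof}

In particular, $N\mapsto\wedge^dN$ identifies the saturated rank $d$ $\varphi$-submodules of $M_{\bar x}$ over $\R_E$ with the saturated $\varphi$-lines over $\Sp(E)$.

\subsection{Finite-dimensional charts}
Put $r_i=r/q^i$. Realize the sections of $V$ on $[r_4,r_0]$ as the image of an idempotent $\Pi$ acting on $(\R_A^{[r_4,r_0]})^\nu$. We now let $\varphi$ act entrywise on columns. There are matrices $F,G$ over $\R_A^{[r_4,r_1]}$ such that the Frobenius of $V$ is $e\mapsto F\varphi(e)$, and $GF\varphi(e)=\varphi(e)$ for all sections $e$ of $V$. Fix $C_0>1$ bounding their norms.

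Let $\ell$ be a linear form on $K^\nu$ of norm at most $1$, and let $J=[a,b]\subset(r_2,r_1)$ with $a<b$. Put
\[
I=[b/q,a],\qquad I'=[a/q,b]=J/q\cup I\cup J.
\]
Let $L$ be a $\varphi$-line such that $\ell|_L$ has no zero on $J\cup J/q$. By Lemma \ref{lem:prep}, $L$ has a unique generator $e$ on $I'$ for which $P=\ell(e)$ is a monic polynomial with all roots in $\D^{I'}$. We call $(P,e)$ the \emph{normalized pair} of $L$. On $J/q$ we have $F\varphi(e)=\lambda e$ for a unit $\lambda$, and so
\[
\ell(F\varphi(e))=\lambda P,\qquad Ge=\lambda^{-1}\varphi(e),\qquad\ell(Ge)=\lambda^{-1}\varphi(P).\tag{$*$}
\]

\begin{definition}\label{def:type}
A \emph{type} is a tuple $\alpha=(\ell,J,m,C)$ with $\ell,J$ as above, $m\in\mathbb Z_{\geq0}$ and $C\geq C_0$. Let $P\in B[T]$ be monic of degree $m$, and let $e\in(\R_B^I)^\nu$. The pair $(P,e)$ is \emph{$\alpha$-bounded} if the following hold at every point of $\Sp(B)$.
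\begin{enumerate}
\item[(1)] The roots of $P$ have valuations in the interior of $I$, and $|e|_I<C$.
\item[(2)] The function $\ell(F\varphi(e))$ on the circle $a/q$ and the function $\ell(Ge)$ on the circle $b/q$ have no zeros and have norm greater than $C^{-1}$.
\end{enumerate}
A $\varphi$-line \emph{has type $\alpha$} if $\ell|_L$ has no zero on $J\cup J/q$ and its normalized pair is $\alpha$-bounded.
\end{definition}

These conditions are open on the base, by Remark \ref{rem:continuity}. Every $\varphi$-line over a field has some type: choose $\ell$ nonzero on it, choose $J$ avoiding finitely many values, and take $C$ large.

\begin{proposition}\label{prop:chart}
For each type $\alpha$ there are a reduced $K$-analytic space $W_\alpha$ over $X$ and a generically saturated $\varphi$-line of type $\alpha$ over $W_\alpha$ which is universal among such $\varphi$-lines over test spaces. For some $k$, the coefficients of $P$ and those of $T^i$ in $e$ with $|i|\leq k$ embed $W_\alpha$ as a closed subspace of an open subset $U_\alpha$ of $X\times\mathbb A^{m+\nu(2k+1)}$.
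\end{proposition}
\begin{proof}
For an $\alpha$-bounded pair put
\[
\Xi(P,e)=\left[P\,\frac{F\varphi(e)}{\ell(F\varphi(e))}\right]_{\geq0}+\left[P\,\psi\!\left(\frac{Ge}{\ell(Ge)}\right)\right]_{<0}.
\]
The first bracket contains a series on the circle $a/q$, and the second a series on the circle $b$. The subscripts indicate which powers of $T$ are kept. Thus $\Xi(P,e)$ converges on the larger interval $I'$. By $(*)$, the normalized pair of a $\varphi$-line of type $\alpha$ satisfies $\Xi(P,e)=e$.

Since $|P|_s\leq1$, we have $|\Xi(P,e)|_{I'}\leq C^3$. Adding to $e$ a column $h$ with $|h|_I\leq C^{-3}$ changes the two denominators by at most $C^{-2}$. Hence $(P,e+h)$ is again $\alpha$-bounded, and the denominators keep their norms. The identity
\[
\frac{x}{\ell(x)}-\frac{x'}{\ell(x')}=\frac{x-x'}{\ell(x)}+\frac{\ell(x'-x)\,x'}{\ell(x)\ell(x')}
\]
then gives $|\Xi(P,e+h)-\Xi(P,e)|_{I'}\leq C^5|h|_I$.

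Let $\tau$ be the projection onto the terms $T^i$ with $|i|>k$. We have $|\tau f|_I\leq p^{-k(b-a)/q}|f|_{I'}$, and we choose $k$ so that this factor is at most $C^{-6}$. Let $U_\alpha$ be the open subset of $X\times\mathbb A^{m+\nu(2k+1)}$ parametrizing the $\alpha$-bounded pairs $(P,e^0)$ with $\tau e^0=0$. For such a pair over any test algebra, the map
\[
h\mapsto\tau\,\Xi(P,e^0+h)
\]
is a contraction of the ball $|h|_I\leq C^{-3}$. Its unique fixed point converges on $I'$ and is compatible with base change. We obtain a column $e=e^0+h$ on $U_\alpha\times\D^{I'}$.

Let $W'\subseteq U_\alpha$ be the reduced subspace where $\Pi e=e$, $\ell(e)=P$, the Pl\"ucker relations hold, and
\[
P\,F\varphi(e)=\ell(F\varphi(e))\,e\quad\text{on }J/q.
\]
It is Zariski closed, being defined by the vanishing of Laurent coefficients. Over $W'$ we have $F\varphi(e)=\lambda e$ on $J/q$, and $\lambda$ is a unit because $\lambda\,\ell(Ge)=\varphi(P)$. So the sheaf generated by $e$ on $I'$ and its Frobenius pullbacks to the intervals $I'/q^i$ glue to a $\varphi$-line on $(0,b]$.

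This $\varphi$-line fails to be saturated exactly on the image of $\{e=0\}$. That image is Zariski closed, since $\{e=0\}$ is closed in the finite $W'$-space $\{P=0\}$. Let $W_\alpha$ be the closure of its complement, with the reduced structure given by (G3). Over $W_\alpha$ the $\varphi$-line is generically saturated, so it extends to $(0,r]$ by Lemma \ref{lem:extend}. It has type $\alpha$ and normalized pair $(P,e)$.

Now let $L$ be a generically saturated $\varphi$-line of type $\alpha$ over a test space $Y$, with normalized pair $(P,e)$. Then $\tau e=\tau\,\Xi(P,e)$ has norm at most $C^{-3}$ on $I$. Hence $(P,e-\tau e)$ is $\alpha$-bounded, and $\tau e$ is the associated fixed point. The resulting morphism $Y\to U_\alpha$ lands in $W'$. It sends a dense subset of the reduced space $Y$ into $W_\alpha$, so it factors through $W_\alpha$. The pullback of the universal $\varphi$-line equals $L$ on $(0,b]$, and hence everywhere. The morphism is unique because its coordinates are read from $(P,e)$.
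\end{proof}

\subsection{Properness}

\begin{proposition}\label{prop:quot}
There is a reduced $K$-analytic space $Q_d$, separated and boundaryless over $X$, with a generically saturated $\varphi$-line $\mathcal L$ which is universal among generically saturated $\varphi$-lines over test spaces.
\end{proposition}
\begin{proof}
Let $W_{\alpha\beta}\subseteq W_\alpha$ be the open subset where the universal $\varphi$-line also has type $\beta$. Proposition \ref{prop:chart} gives isomorphisms $W_{\alpha\beta}\cong W_{\beta\alpha}$, which satisfy the cocycle condition by uniqueness. Gluing along them gives $Q_d$ and $\mathcal L$. The charts are boundaryless over $X$. The universal property holds because every $\varphi$-line locally has some type.

It remains to see that the diagonal has closed image. It meets $W_\alpha\times_XW_\beta$ in the set where the two $\varphi$-lines have equal fibers. Near any point of the reduced product we can choose one pair $(\ell,J)$ for which both have normalized pairs, say $(P,e)$ and $(P',e')$. There the set is defined by $e=e'$, so it is closed.
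\end{proof}

\begin{lemma}\label{lem:bounded}
For each $t\in\mathbb R$ there are constants $\delta>0$, $m_0$, $C_1$ and a finite set of intervals $J\subset(r_2,r_1)$ with the following property. Let $L$ be a saturated $\varphi$-line over a complete field with $\deg L\leq t$. Then for some coordinate form $\ell$ and one of these $J$, the map $\ell|_L$ has no zero with valuation within $\delta$ of $J\cup J/q$, and the normalized pair satisfies $\deg P\leq m_0$ and $|e|_{I'}\leq C_1$.
\end{lemma}
\begin{proof}
We write $O(1)$ for quantities bounded independently of $L$ and of the point of $X$. Choose a generator $e'$ of $L$ on $[r_4,r_0]$, and write $F\varphi(e')=\lambda e'$ on $[r_4,r_1]$. After multiplying $e'$ by a power of $T$, we have $w_s(\lambda)=\deg L+js$ with $0\leq j\leq q-2$. The function $g(s)=w_s(e')$ is concave. Since $F$ and $G$ are bounded,
\[
g(r_i)-g(r_{i+1})=\deg L+O(1)\qquad(0\leq i\leq3).
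\]
Concavity gives $g(r_0)-g(r_1)\leq q\,(g(r_1)-g(r_2))$, which bounds $\deg L$ from below. So $\deg L=O(1)$, and $g(s)-g(r_2)$ is uniformly bounded below on $[r_4,r_0]$.

Choose a coordinate $\ell$ with $w_{r_2}(\ell(e'))=g(r_2)$. The function $f(s)=w_s(\ell(e'))-g(r_2)$ is concave, is at least $g(s)-g(r_2)$, and vanishes at the interior point $r_2$. It follows that $f=O(1)$ on $[r_4,r_0]$, and that its slopes are $O(1)$ on a fixed neighborhood of $[r_3,r_1]$. Thus there are uniform constants such that $|e'|_s\leq C_1|\ell(e')|_s$ for all $s$, and $\ell(e')$ has at most $m_0$ zeros on $[r_3,r_1]$.

Fix $m_0+1$ disjoint closed intervals $J\subset(r_2,r_1)$ of positive length. Choose a rational $\delta>0$ so that the closed $\delta$-neighborhoods of the sets $J\cup J/q$ are disjoint and lie in $[r_3,r_1]$. One of them carries no zero of $\ell(e')$. For that $J$ we have $e=Pe'/\ell(e')$, which has norm at most $C_1$.
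\end{proof}

\begin{theorem}\label{thm:proper}
For every $t$, the subset of $Q_d$ where $\deg\mathcal L\leq t$ is compact. The morphism $Q_d\to X\times\Gm$ defined by $c(\mathcal L)$ is proper.
\end{theorem}
\begin{proof}
Let $z\in Q_d$ be a point where $\mathcal L$ is saturated and has degree less than $t+1$. Choose $\ell$ and $J$ for $\mathcal L_z$ by Lemma \ref{lem:bounded}. For $s\in I'$ we have $p^{-m_0r}\leq|P|_s\leq|e|_s\leq C_1$. So $\lambda$ and $\lambda^{-1}$ are uniformly bounded on $J/q$. By $(*)$, the two functions in Definition \ref{def:type}(2) have norm at least $C_2^{-1}$, for a uniform constant $C_2$. Also $e$ generates $\mathcal L_z$ within distance $\delta$ of $I'$, so $(*)$ shows that these functions are units within distance $\delta/q$ of $J/q$. Their dominant terms therefore exceed all other terms by a factor of at least $p^{\delta/q}$ on the circles in question.

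Fix $C>\max(C_0,C_1,C_2)$. Then $z\in W_\alpha$ for one of finitely many types $\alpha=(\ell,J,m,C)$. Since $|\tau e|_I\leq C^{-3}$, its coordinates $(P,e^0)$ satisfy the following conditions.
\begin{enumerate}
\item[(1)] The valuations of the roots of $P$ lie in $I$, at distance at least $\delta$ from the endpoints, and $|e^0|_I\leq C_1$.
\item[(2)] For each of $\ell(F\varphi(e^0))$ and $\ell(Ge^0)$ on its circle, the largest term has size at least $C_2^{-1}$, and the second largest is at most $\max(p^{-\delta/q},C^{-1})$ times the largest.
\end{enumerate}
By Remark \ref{rem:continuity}, these conditions define a closed bounded, hence compact, subset of $X\times\mathbb A^{m+\nu(2k+1)}$. It lies in $U_\alpha$, so its intersection with $W_\alpha$ is compact.

Thus all the points $z$ lie in one compact subset of $Q_d$, which is closed because $Q_d$ is Hausdorff. They are dense in the open set where $\deg\mathcal L<t+1$. This proves the first assertion. The morphism to $X\times\Gm$ is separated and boundaryless because $Q_d\to X$ is, so it is proper by (G1).
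\end{proof}

\section{Variation of slopes}

\subsection{Spectral varieties}

\begin{definition}
The \emph{$d$-th spectral variety} $Z_d$ of $M$ is the image of $Q_d$ in $X\times\Gm$.
\end{definition}

\begin{theorem}\label{thm:spectral}
The set $Z_d$ is Zariski closed, and $v(c)$ is bounded below on it. For a geometric point $\bar x:\Sp(E)\to X$ over $x$, the polygon $\HN_{\bar x}$ is the lower convex hull of the points $(d,v(c(z)))$ with $z\in Z_d$ over $x$. In particular it depends only on $x$. If it has a vertex at $d$, then $Q_{d,\bar x}$ has exactly one $E$-point of degree $\HN_x(d)$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{thm:proper} and (G1). Hence the fiber $Z_{d,\bar x}$ is a proper Zariski closed subset of $\mathbb G_{m,E}$. So it consists of $E$-points, only finitely many of which satisfy any given bound $v(c)\leq t$.

A saturated $\varphi$-submodule $N$ of rank $d$ gives a point of $Z_{d,\bar x}$ with $v(c)=\deg N$. Conversely, the fiber of $Q_{d,\bar x}$ over a point $c\in Z_{d,\bar x}$ is nonempty, so it has an $E$-point. This gives a $\varphi$-line $L$ of degree $v(c)$. The saturation of $L$ is $\wedge^dN$ for a saturated $\varphi$-submodule $N$, and $\deg N\leq v(c)$. So the two convex hulls agree.

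If $d$ is a vertex and $v(c)=\HN_x(d)$, then $N$ is the step of the HN filtration and $L=\wedge^dN$. This determines the point of $Q_{d,\bar x}$.
\end{proof}

Give $Z_d$ its reduced structure. For an affinoid domain $U\subseteq X$, let $Z_d^{U,t}$ and $Q_d^{U,t}$ be the parts of $Z_d$ and $Q_d$ over $U$ where $v(c)<t$.

\begin{lemma}\label{lem:truncate}
Let $x\in X$, and let $t\in\mathbb Q$ be such that $v(c)\neq t$ on the fiber of $Z_d$ over $x$. For every sufficiently small affinoid neighborhood $U$ of $x$, the space $Z_d^{U,t}$ is finite over $U$ and $Q_d^{U,t}$ is proper over $U$.
\end{lemma}
\begin{proof}
Take $U$ disjoint from the image of the compact set $Z_d\cap\{v(c)=t\}$. Then $Z_d^{U,t}$ is Zariski closed in the product of $U$ with a closed annulus, so it is affinoid. It is also boundaryless over $U$, hence finite by (G2). Now apply Theorem \ref{thm:proper}.
\end{proof}

\subsection{Global slope filtration}

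\begin{proposition}\label{prop:filtration}
Suppose that $\HN_x$ has a vertex at $d$ for all $x\in X$, and that $x\mapsto\HN_x(d)$ is continuous. Then $M$ has a unique $\varphi$-stable subbundle whose geometric fibers are the rank $d$ steps of the HN filtrations.
\end{proposition}
\begin{proof}
Since $X$ is reduced, a subbundle is determined by its fibers. So we may work near a point $x$. Choose a rational $t>\HN_x(d)$ which is smaller than all other values of $v(c)$ on the fiber of $Z_d$ over $x$. Choose $U$ as in Lemma \ref{lem:truncate}. By Theorem \ref{thm:spectral}, the fiber of $Q_d^{U,t}$ over $\bar x$ has a single $E$-point, given by the step $N$ of the HN filtration.

We claim that this fiber is reduced. On the open subset of $Q_d$ where $\mathcal L$ is saturated, it is the determinant of a $\varphi$-stable subbundle of $M$. A tangent vector to the fiber therefore gives a $\varphi$-stable deformation of $N$ in $M_{\bar x}$ over $E[\epsilon]$. The deformation is trivial, since $\Hom_\varphi(N,M_{\bar x}/N)=0$. In a chart, let $(P+\epsilon P_1,e+\epsilon e_1)$ be the pullback of the universal normalized pair. Then $e_1=ue$ for some $u\in\R_E^{I'}$, and applying $\ell$ gives $P_1=uP$. But $\deg P_1<\deg P$, and all roots of $P$ lie in $\D^{I'}$. So $P_1=0$ and $e_1=0$. The tangent vector is then zero by Proposition \ref{prop:chart}, which proves the claim.

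By (G2) and Nakayama's lemma, $Q_d^{U,t}\to U$ becomes a closed immersion after shrinking $U$. By continuity we may also assume that $\HN_y(d)<t$ on $U$. For each $y\in U$, the HN filtration then provides a point of $Q_d^{U,t}$ over $y$, necessarily the only one. As $U$ is reduced, the closed immersion is an isomorphism. The $\varphi$-line $\mathcal L$ is saturated at all its points and gives the required subbundle.
\end{proof}

\begin{remark}
Applied to a single fiber, the proposition shows that the HN filtration of $M_{\bar x}$ is defined over $\mathcal H(x)$. So at rigid points our polygons and filtrations are those of \cite{Ke08,Li13}, up to the sign and scaling conventions.
\end{remark}

\subsection{Stratifications}

\begin{theorem}\label{thm:newton}
Every $x\in X$ has an affinoid neighborhood which is a finite disjoint union of reduced Zariski locally closed subspaces $\Sigma$ with the following properties.
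\begin{enumerate}
\item[(1)] There are $a_0=1,a_1,\dots,a_n\in\OO(\Sigma)$ such that $\HN_y$ is the lower convex hull of the points $(d,v(a_d(y)))$ for all $y\in\Sigma$.
\item[(2)] The subset of $\Sigma$ where the polygon has a vertex at $d$ is open, and over it the rank $d$ steps of the HN filtrations form a $\varphi$-stable subbundle of $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
By convexity, $\HN_y(d)\leq\max(0,\deg M_y)$, and the right side is bounded on $X$. Choose a rational $t$ larger than this bound and a neighborhood $U=\Sp(B)$ of $x$ such that Lemma \ref{lem:truncate} applies for all $d$. Then the $Z_d^{U,t}$ already compute the polygons on $U$, and they come from finite $B$-schemes.

Over an integral closed subscheme of $\operatorname{Spec}B$, the reductions of these schemes are generically \'etale, because the characteristic is $0$. By noetherian induction, $U$ has a finite partition into reduced Zariski locally closed subspaces $\Sigma$ such that each $(Z_d^{U,t}\times_U\Sigma)_{\mathrm{red}}$ is finite \'etale over $\Sigma$, possibly of degree $0$. Let $a_d$ be the trace of $c$.

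At a geometric point $\bar y$, the value of $a_d$ is the sum of the distinct elements of $Z_{d,\bar y}$ of valuation less than $t$. By Theorem \ref{thm:spectral}, each has valuation at least $\HN_y(d)$, and at a vertex equality holds for exactly one. Hence $v(a_d(y))\geq\HN_y(d)$, with equality at every vertex. Since $Z_0=X\times\{1\}$, we have $a_0=1$. This proves (1).

By (1), the polygon is continuous on $\Sigma$, so having a vertex at $d$ is an open condition. Apply Proposition \ref{prop:filtration} to the affinoid domains of this open set and glue.
\end{proof}

\begin{theorem}\label{thm:rigid}
Every rigid point $x\in X$ has a Weierstrass neighborhood $U$ with the following properties.
\begin{enumerate}
\item[(1)] Only finitely many polygons $\HN_y$ occur for $y\in U$. They lie on or above $\HN_x$ and have the same endpoints.
\item[(2)] For every polygon $\mathcal P$, the set $\{y\in U:\HN_y\leq\mathcal P\}$ is Zariski closed.
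\item[(3)] The set $\{y\in U:\HN_y=\mathcal P\}$ is Zariski locally closed. Over it, with the reduced structure, $M$ has a unique filtration by $\varphi$-stable subbundles inducing the HN filtration of every fiber.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $t$ and $U$ as in the previous proof. The points of $Z_d^{U,t}$ over $x$ are rigid and finite in number, so $v(c)$ is constant near each of them. Finite maps are closed, and $x$ has a basis of Weierstrass neighborhoods. We may therefore shrink $U$ to a Weierstrass neighborhood such that $v(c)$ is locally constant on each $Z_d^{U,t}$ and takes only the values taken over $x$.

For each of these finitely many values $\gamma$, let $U_{d,\gamma}$ be the image of the open and closed subset $v(c)=\gamma$ of $Z_d^{U,t}$. It is Zariski closed and contains $x$. The polygon $\HN_y$ is the lower convex hull of
\[
\{(d,\gamma):y\in U_{d,\gamma}\}.
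\]
Since $Z_n$ is the graph of $c(\det M)$, only one $\gamma$ occurs for $d=n$. This gives (1). Enlarging the displayed set can only lower its hull, so the set in (2) is a finite union of intersections of the $U_{d,\gamma}$. Finally, (3) follows from (1), (2) and Proposition \ref{prop:filtration}.
\end{proof}

Now let $\varphi$ act on $K$ by an isometric automorphism $\sigma$ of finite order $f$, with fixed field $K_0$. Let $A_0$ be a reduced $K_0$-affinoid algebra, and let $M$ be a family over $A=A_0\otimes_{K_0}K$, semilinear for $1\otimes\sigma$. The coefficient rings $A'\widehat\otimes_{\Qp}K$ of \cite{Li13} have this form, with $A_0=A'\widehat\otimes_{\Qp}K_0$. The power $\varphi^f$ is a $K$-linear relative Frobenius lift. The slopes for $\varphi$ are those for $\varphi^f$ divided by $f$.

\begin{corollary}\label{cor:semilinear}
The HN-polygon of $M$ descends to a function on $\Sp(A_0)$. Theorem \ref{thm:rigid} holds on $\Sp(A_0)$, with filtrations stable under $\varphi$.
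\end{corollary}
\begin{proof}
The fibers of the finite map $\Sp(A)\to\Sp(A_0)$ are the $\sigma$-orbits. Pullback by $\varphi$ carries $\varphi^f$-submodules at one point of an orbit to $\varphi^f$-submodules at the next, preserving rank and degree. So the polygon can only drop along an orbit, and hence it is constant on it. By the uniqueness of the submodule at a vertex, $\varphi$ also preserves the HN filtrations. Apply Theorem \ref{thm:rigid} at the finitely many points over a rigid point of $\Sp(A_0)$. Then choose a Weierstrass neighborhood whose preimage lies in the resulting neighborhoods, and take the images of the strata.
\end{proof}

\begin{remark}
If $K$ is discretely valued, the graded pieces on each stratum have pure rigid fibers by \cite[Theorem 1.7.1]{Ke08}. When $K_0=\Qp$, they have pure models near each rigid point by \cite[Theorem 2.2.12]{Li13}; its hypothesis on the residue field holds locally by Hensel's lemma. Base change to the extended Robba ring on the stratum through $x$ then recovers Liu's filtration.
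\end{remark}

\subsection{Examples}
Let $\varphi(T)=T^p$. We use modifications along a Frobenius orbit, in the manner of Berger \cite{Be08}. Fix an integer $h\geq1$, take $r=h$, and put
\[
\Delta=\prod_{i\geq0}\bigl(1-T^{p^i}/p^h\bigr).
\]
Then $\varphi(\Delta)/\Delta=(1-T/p^h)^{-1}$, so $\Delta\OO$ has degree $h$.

Let $M'$ be a family, and let $\Lambda$ be a line subbundle of $M'|_{T=p^h}$. Let $M'(\Lambda)$ be the sheaf of sections of $M'$ whose restriction to $\{T^{p^i}=p^h\}$ lies in $(\varphi^i)^*\Lambda$ for all $i\geq0$. Near these divisors it has a basis $e_0,\Delta e_1,\dots,\Delta e_k$, where $(e_i)$ is a local basis of $M'$ with $e_0$ spanning the given line. So it is a family, and its formation commutes with base change. If $L$ is a $\varphi$-stable line subbundle of a fiber of $M'$, then $L\cap M'(\Lambda)$ is $L$ when $L|_{T=p^h}=\Lambda$, and is $\Delta L$ otherwise.

By Theorem \ref{thm:spectral} and Lemma \ref{lem:truncate}, slopes are locally governed by subspaces of $X\times\Gm$ which are finite over $X$. All such subspaces occur.

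\begin{proposition}\label{prop:realize}
Let $Z\subset X\times\Gm$ be a closed subspace finite over $X$, and let $t\in\mathbb R$. There is a family whose smallest slope $\mu(x)$ satisfies
\[
\min(t,\mu(x))=\min\bigl(\{t\}\cup\{v(c(z)):z\in Z_x\}\bigr)\qquad(x\in X).
\]
\end{proposition}
\begin{proof}
Both $c$ and $c^{-1}$ are integral over $A$ on $Z$. So some monic $H\in A[c]$ of positive degree with $H(0)=1$ vanishes on $Z$. Put $B=A[c]/(H)$, and let $f_1,\dots,f_k\in B$ define $Z$. Choose $h$ with $v(c)+h\geq t$ on $\Sp(B)$. Over $B$, let $M'$ have a basis with $\varphi(e_0)=ce_0$ and $\varphi(e_i)=p^hce_i$ for $1\leq i\leq k$. Let $\Lambda$ be spanned by $e_0+\sum f_ie_i$.

At a point of $Z$, the smallest slope of $M'(\Lambda)$ is $v(c)$. At any other point, $M'(\Lambda)$ is an extension of a submodule of $\bigoplus_{i\geq1}\OO e_i$ by $\Delta\OO e_0$, so all its slopes are at least $t$. Now regard $M'(\Lambda)$ as a family over $A$. Its fiber at $\bar x$ is a successive extension of the fibers at the points of $\Sp(B)$ over $\bar x$, and each of these also occurs as a submodule. The formula follows.
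\end{proof}

\begin{example}\label{ex:global}
Let $p$ be odd, $K=\Qp$ and $h=1$. Let $D=\mathbb P^1\setminus\{|y-1|<1\}$, a closed disc, and let $X=\{v(x)\geq-1\}\times D$. Let $M'$ have Frobenius matrix
\[
F=\begin{pmatrix}x&T\\1&0\end{pmatrix},
\]
and let $M=M'(\Lambda)$, where $\Lambda$ is the line $[y:1]$. All fibers of $M$ have degree $1$. We show that the polygon is not continuous on any nonempty Zariski open subset of $X$. So the stratification of Theorem \ref{thm:newton} does not exist on all of $X$.

Let $S$ run through the finite subsets of $\mathbb Z_{\geq0}$ with no two consecutive elements, and put
\[
u(T)=\sum_Sx^{-2|S|}\,T^{\sum_{i\in S}p^i}.
\]
This converges for $x\neq0$ and $|T|<1$, and $u(T)=u(T^p)+x^{-2}Tu(T^{p^2})$. Hence the column $e=(xu(T),u(T^p))$ satisfies $F\varphi(e)=xe$. It has no zero, because $e(0)\neq0$ and a zero at $T\neq0$ would force one at $T^p$. At $T=p$ it spans the line $[g(x):1]$, where
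\[
g(x)=x\,u(p)/u(p^p).
\]
So if $v(x)=-1$, the smallest slope of $M$ is $-1$ when $y=g(x)$, and is $0$ otherwise.

Let $\eta_t$ be the Gauss point of the circle $v(x)=t$. The polygon is discontinuous at the point $\xi$ of the graph of $g$ over $\eta_{-1}$. It remains to show that no nonzero $\Psi\in\OO(X)$ vanishes at $\xi$.

Since $g(-x)=-g(x)$, we have $|g-1|=|g+1|$ at $\eta_t$. As $|2|=1$, this gives $g(\eta_t)\in D$. The coefficient of $x^{-2k}$ in $u(p)$ has valuation $1+p^2+\dots+p^{2k-2}$, and in $u(p^p)$ it has $p$ times this valuation. Therefore
\[
v(g(\eta_t))=t+\sum_{j\geq0}(-1)^j\min(0,p^j-2t).
\]
At $t=p^m/2$ this equals $(2+(p-1)(-p)^m)/(2p+2)$. So as $t\to\infty$, the path $g(\eta_t)$ accumulates at both $0$ and $\infty$.

Suppose that $\Psi\neq0$ and $\Psi(\xi)=0$. Dividing by a power of $x$, we may assume that $\Psi(0,y)\neq0$. The points $\eta_t$ with $t\geq-1$ lie in one connected component of the analytic domain $\{x\neq0:v(x)\geq-1,\ g(x)\in D\}$. The function $\Psi(x,g(x))$ vanishes at the non-rigid point $\eta_{-1}$, hence on this whole component. It follows that $|\Psi(0,g(\eta_t))|\to0$. Since $\Psi(0,y)$ has finitely many zeros in $D$, the continuous path $g(\eta_t)$ converges to one of them. This is a contradiction.
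\end{example}

\begin{example}\label{ex:infinite}
Let $K=W(\overline{\mathbb F}_p)[1/p]$, and let $\varphi$ act on $K$ by the Frobenius $\sigma$. As in \cite{Li13}, consider families with base $\Sp(\Qp\langle x,y\rangle)$ and coefficient ring $K\langle x,y\rangle$. The modification above makes sense in this semilinear setting, and we take $h=1$. Let $\zeta_m$ be a root of unity generating the unramified extension of $\Qp$ of degree $2^m$, and put
\[
g(x)=\sum_{m\geq1}p^m\zeta_m\,x\prod_{j=1}^{m-1}(x-p^j)\in\OO_K\langle x\rangle.
\]
Then $\beta_m=g(p^m)$ is a rational combination of $\zeta_1,\dots,\zeta_m$ with nonzero last coefficient. So it has degree $f=2^m$ over $\Qp$. The rigid points $\xi_m=(p^m,\beta_m)$ tend to the origin.

Let $M'$ have a basis with $\varphi(e_0)=e_0$ and $\varphi(e_1)=pe_1$. Let $M=M'(\Lambda)$, where $\Lambda$ is spanned by $e_0+(y-g(x))e_1$. The fiber at $\xi_m$ has $f$ components, given by $y=\sigma^i(\beta_m)$ and permuted cyclically by $\varphi$. The function $y-g(x)$ vanishes on exactly one of them. Hence on each component, $\OO e_0\cap M$ is generated by
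\[
\prod_{i\geq0,\ i\not\equiv i_0\ (\mathrm{mod}\ f)}\bigl(1-T^{p^i}/p\bigr)\,e_0
\]
for some $i_0$. As a $\varphi^f$-module this line has degree $f-1$, while the component has degree $2f$. So the slopes at $\xi_m$ are $1-2^{-m}$ and $1+2^{-m}$. Infinitely many polygons thus occur in every neighborhood of the origin, and Theorem \ref{thm:rigid}(1) fails.
\end{example}

This example does not contradict part (2) of Theorem \ref{thm:rigid}, and we do not know whether that part survives.

\begin{question}
Suppose that $\varphi$ has infinite order on $K$. Does every rigid point have a neighborhood in which each locus $\{\HN_y\leq\mathcal P\}$ of rigid points is Zariski closed?
\end{question}

\end{document}
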